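\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Pauli operators with integrable fields]{Eigenvalue bounds for the two-dimensional Pauli operator with an arbitrary integrable magnetic field}
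\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Cwikel--Lieb--Rozenblum type inequality of Baur and Kova\v r\'ik for the planar Pauli operator to every integrable magnetic field $B$, with the exact additive constant and with weights that are shown to be necessary. We then prove a bound whose constants do not depend on the field: the number of negative eigenvalues is at most $2+\frac{k}{2\pi}\|B\|_1$ plus a multiple of a weighted $L^p$-norm of the potential. This holds for every $k>p/(p-1)$ and fails for every $k<p/(p-1)$.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Motivation}
For $d\geq3$ and $V\geq0$, the Cwikel--Lieb--Rozenblum inequality bounds the number $N(-\Delta-V)$ of negative eigenvalues by a multiple of $\int V^{d/2}$. In the plane this is false. The known substitutes contain an additive constant, a local norm stronger than $L^1$, and logarithmic weights \cite{sol,ls,shar}.

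Our subject is the same problem for the Pauli operator
$$
\PP=H_+\oplus H_-,\qquad H_\pm=(i\nabla+A)^2\pm B,\qquad B=\operatorname{curl}A,
$$
in $L^2(\R^2;\C^2)$. Put
$$
\alpha=\frac1{2\pi}\int_{\R^2} B\,dx,\qquad
\|V\|_{1,p}=\int_0^\infty\Big(\int_0^{2\pi}V(r,\theta)^p\,d\theta\Big)^{1/p}r\,dr .
$$
Baur and Kova\v r\'ik \cite[Thm.~1.1]{bk} considered fields with
\begin{equation}\label{ass}
B\in L^q_{\rm loc}(\R^2),\ q>2,\qquad B(x)=\mathcal O(|x|^{-2-\eps})\ \text{ as } |x|\to\infty,\ \eps>0,
\end{equation}
and proved that for $p>1$
\begin{equation}\label{bk}
N(\PP-V)\leq\max\{1+[\,|\alpha|\,],2\}+C(B,p)\|V\|_{1,p}+C(B)\int_{\R^2}V\,\ell_\alpha\,dx .
\end{equation}
Here $[\,\cdot\,]$ is the integer part, $\ell_\alpha=|\log|x||$ if $\alpha\in\Z$, and $\ell_\alpha=\log_+(1/|x|)$ otherwise.

Two questions remain. The operator $\PP$ and the flux $\alpha$ make sense for every $B\in L^1(\R^2)$, so one asks what replaces \eqref{bk} in this class. One also asks whether the dependence of the constants on $B$ can be removed, and at what price. We answer both.

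\subsection{Assumptions and main results}
We assume only that $B\in L^1(\R^2)$ is real and that $V\geq0$ is measurable. For potentials of variable sign the upper bounds apply to $V_+$. Write $z=x_1+ix_2$, $\jb x=(1+|x|^2)^{1/2}$ and
$$
h(x)=h_B(x)=\frac1{2\pi}\int_{\R^2}B(y)\log\frac{|x-y|}{\jb y}\,dy ,
$$
so that $\Delta h=B$. The operators $H_\pm$ are defined as in \cite[Thm.~2.5]{ev}. The functions $e^{\pm h}v$ with $v\in C_c^\infty(\R^2)$ are a form core, on which the forms equal
$$
Q_+[v]=4\int e^{2h}|\partial_zv|^2\,dx,\qquad Q_-[v]=4\int e^{-2h}|\partial_{\bar z}v|^2\,dx .
$$
We let $N(H_\pm-V)$ be the supremum of the dimensions of subspaces of $C_c^\infty(\R^2)$ on which $Q_\pm[v]<\int Ve^{\pm2h}|v|^2$ for $v\ne0$, and $N(\PP-V)$ the sum of these two numbers. By the variational principle this counts the negative eigenvalues whenever $V$ is form bounded with relative bound less than one.

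Let $\bar h(t)$ be the mean of $h$ over the circle $|x|=e^t$. Then $\bar h'(t)=\frac1{2\pi}\int_{|x|<e^t}B$, which tends to $\alpha$ as $t\to+\infty$. Our additive constant is
$$
m(B)=m_++m_-,\qquad m_\pm=\#\Big\{j\in\{0,1,2,\dots\}:\ \int_0^\infty e^{\mp2\bar h(t)-2jt}\,dt=\infty\Big\}.
$$
It never exceeds $\max\{1+[\,|\alpha|\,],2\}$. To define the weights, fix $n\in\Z$ with $|n-\alpha|\leq\frac12$ and set
$$
\omega_\pm(x)=e^{\pm2h(x)}\jb x^{\mp2n},\qquad w_\pm(t)=e^{\pm2(\bar h(t)-n\max\{t,0\})},\qquad R_\pm(t)=\Big|\int_0^t\frac{ds}{w_\pm(s)}\Big|,
$$
$$
\Gamma_\pm(t)=\begin{cases}1-R_\pm(t)/R_\pm(+\infty)&\text{if } t>0\text{ and }R_\pm(+\infty)<\infty,\\ 1+R_\pm(t)&\text{otherwise.}\end{cases}
$$
The function $\tau_\pm(t)=\sgn(t)\,|\log_2\Gamma_\pm(t)|$ is continuous and increasing. For $i\in\Z$ put
$$
g_\pm(x)=\omega_\pm(x)\,\Gamma_\pm(\log|x|),\qquad
\eta_i^\pm=\int_{\{i\leq\tau_\pm(\log|x|)<i+1\}}V g_\pm\,dx .
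$$

\begin{theorem}[\bf Integrable fields]\label{thm1}
Let $B\in L^1(\R^2)$ and $1<p<\infty$. There are positive constants $c,C$ depending on $B$, and $C_1$ depending on $B$ and $p$, with the following properties.
\begin{enumerate}
\item {\bf Upper bound.} For every $V\geq0$,
\begin{equation}\label{main1}
N(\PP-V)\leq m(B)+C_1\|V\|_{1,p}+C\sum_{(i,\pm):\ \eta_i^\pm>c}\sqrt{\eta_i^\pm}\, .
\end{equation}
\item {\bf Orlicz endpoint.} If $h(x)-\bar h(\log|x|)$ is bounded, then $C_1\|V\|_{1,p}$ may be replaced by $C\int V\log(e+V/\V)\,dx$, where $\V(x)$ is the mean of $V$ over the circle of radius $|x|$.
\item {\bf Lower bounds.} If $V$ is not a.e.\ zero, then
$$
N(\PP-V)\geq m(B)\qquad\text{and}\qquad 3N(\PP-V)+8\geq\#\{(i,\pm):\eta_i^\pm>C\}.
$$
\end{enumerate}
\end{theorem}

Let $\|\eta\|_{\rm w}=\sup_{s>0}s\,\#\{(i,\pm):\eta_i^\pm>s\}$. Arranging the $\eta_i^\pm$ in decreasing order shows that
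\begin{equation}\label{weak}
\sum_{\eta_i^\pm>c}\sqrt{\eta_i^\pm}\leq\frac2{\sqrt c}\,\|\eta\|_{\rm w}\leq\frac2{\sqrt c}\int V(g_++g_-)\,dx ,
\end{equation}
so \eqref{main1} yields bounds which are linear in the coupling constant.

\begin{corollary}[\bf Regular fields]\label{cor}
Suppose that $h-\alpha\log\jb x$ is bounded, as it is under \eqref{ass}. Then $m(B)=1+[\,|\alpha|\,]$ for $\alpha\neq0$, $m(B)=2$ for $\alpha=0$, and
$$
N(\PP-V)\leq m(B)+C(B)\int_{\R^2}V\big(\log(e+V/\V)+\ell_\alpha\big)\,dx .
$$
\end{corollary}

Indeed, here $\omega_\pm\asymp\jb x^{\pm2(\alpha-n)}$, and the definitions give $g_\pm\asymp1+\ell_\alpha$. By Jensen's inequality $\int V\log(e+V/\V)\leq C_p\|V\|_{1,p}$ for all $p>1$. Thus Corollary \ref{cor} contains \eqref{bk}.

For the second question, let $d\mu=\pi^{-1}\jb x^{-4}dx$ be the normalized area of the Riemann sphere, and put
$$
\nn V_p=\|\jb x^4V\|_{L^p(\mu)},\qquad \alpha_\pm=\frac1{2\pi}\int\max\{\pm B,0\}\,dx,\qquad \frac1p+\frac1{p'}=1 .
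$$

\begin{theorem}[\bf Constants independent of the field]\label{thm2}
Let $1<p\leq\infty$.
\begin{enumerate}
\item For every $k>p'$ there is a constant $C(k,p)$ such that, for all $B\in L^1(\R^2)$ and all $V\geq0$,
$$
N(H_\mp-V)\leq1+k\alpha_\pm+C(k,p)\nn V_p .
$$
In particular,
\begin{equation}\label{main2}
N(\PP-V)\leq2+\frac k{2\pi}\|B\|_1+2C(k,p)\nn V_p .
\end{equation}
\item If $k<p'$, there is no constant $C$ such that $N(\PP-V)\leq C+\frac k{2\pi}\|B\|_1+C\nn V_p$ for all $0\leq B\in C_c^\infty(\R^2)$ and all bounded, compactly supported $V\geq0$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

\begin{remark}[\bf Weak and strong coupling]
If $V\neq0$ and $\|V\|_{1,p}+\|\eta\|_{\rm w}<\infty$, Theorem \ref{thm1} gives $N(\PP-\lambda V)=m(B)$ for small $\lambda>0$. If $\|V\|_{1,p}$ and all $\eta_i^\pm$ are finite, parts (1) and (3) show that, for each $\gamma\geq1$,
$$
N(\PP-\lambda V)=\mathcal O(\lambda^\gamma)\ \text{ as }\lambda\to\infty
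\quad\Longleftrightarrow\quad
\sup_{s>0}s^\gamma\,\#\{(i,\pm):\eta_i^\pm>s\}<\infty .
$$
\end{remark}

\begin{remark}[\bf Logarithmic weights do not suffice]
Let $B\geq0$ be smooth and radial with $\bar h'(t)=1-\frac1{2t}$ for large $t$. Then $\alpha=1$, and at infinity $\omega_-\asymp\log|x|$ and $g_-\asymp\log|x|\,\log\log|x|$. Choose a radial $V$ with $\eta^-_i=2C$ for $i\geq1$ and $\eta_i^-=0$ otherwise. Then $\int V(1+|\log|x||)\lesssim\sum_{i\geq1}2^{-i}$, whereas $N(\PP-V)=\infty$ by part (3). Hence \eqref{bk} itself is false for some smooth, non-negative, integrable fields.
\end{remark}

\begin{remark}[\bf The coefficient $p'$]
The number of zero modes suggests $k=1$ in \eqref{main2}. However, a thin tube of flux $a>1/p'$ supports a state which is bound by potentials of arbitrarily small $L^p$-norm. Theorem \ref{thm2} says that no field, of constant or variable sign, produces such states at a higher rate per unit flux. The same tubes show that the constants in \eqref{bk} cannot be bounded in terms of $\|B\|_1$, see Section \ref{sec-sharp}. The term $2$ in \eqref{main2} is optimal, as $B=0$ shows.
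\end{remark}

\begin{remark}[\bf What is not proved]
We do not know whether \eqref{main2} holds at $k=p'$ itself. The constants in Theorem \ref{thm1} come in part from a compactness argument and are not explicit.
\end{remark}

\subsection{Related results}
The closest work is \cite{bk}, which also treats certain long range potentials. The weak coupling count for regular fields is due to Weidl \cite{weidl}. Lieb--Thirring inequalities for $\PP$ with small exponents are proved in \cite{fk}, and recent counting bounds for $(i\nabla+A)^2$ in \cite{kr}. For $B=0$, Theorem \ref{thm1} is known from the work of Solomyak \cite{sol}, Laptev and Solomyak \cite{ls} and Shargorodsky \cite{shar}; see also \cite{gn}. Theorem \ref{thm2} may be compared with Demailly's holomorphic Morse inequalities \cite{dem85}. There the integral of the positive part of the curvature counts small eigenvalues, but only asymptotically, for large multiples of a fixed smooth field.

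\subsection{Notation}
We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. In Sections \ref{sec-pre} and \ref{sec-one} the implicit constants may depend on $B$ and on the exponents, but not on $V$. The mean over a set $S$ is $\av_S$, and $\av_\theta$ is the mean over $\theta\in(0,2\pi)$. We use the coordinates $z=e^{t+i\theta}$, in which Dirichlet integrals keep their form. A \emph{box} is a rectangle $I\times J$ in the $(t,\theta)$-plane whose sides are at most $2\pi$ and have ratio at most $2$.

\subsection{Strategy of the proof}
For Theorem \ref{thm1} we show that $\omega_\pm$ are Muckenhoupt weights on the whole plane. A local version of this fact was used by Erd\H os and Vougalter \cite{ev}. After $m(B)$ linear conditions, it lets us replace $\partial_{\bar z}$ by the gradient. The resulting scalar form is treated by a weighted version of the method of \cite{sol,ls,shar}.

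For Theorem \ref{thm2} we replace the potential of the positive part of $B$ by the logarithm of a Bergman kernel, in the manner of Demailly \cite{dem92}. We use the kernel of $\kappa$ times that field, where $p'<\kappa<k$. The error is then a factor in $L^\kappa$, which H\"older's inequality absorbs into $V$. The new field is a negative field plus a field generated by polynomials of degree about $\kappa\alpha_+$. The key Lemma \ref{lem-twist} shows that the latter raises the heat trace by at most its degree. The negative field is handled by diamagnetism.

Complex conjugation together with $(B,n)\mapsto(-B,-n)$ interchanges the two signs. We therefore consider only $H_-$, and write $Q,\omega,w,R,\Gamma,\tau,\eta_i$ without the sign.

\section{\bf Preliminaries}\label{sec-pre}

\begin{lemma}\label{lem-jensen}
Let $q\geq1$, let $b$ be real with $\|b\|_1\leq\pi/q$, and let $D$ be a disc of radius $r$. There is a number $c_D$, with $|c_D|\leq C(D)\|b\|_1$, such that every probability measure $\lambda$ on $D$ satisfies
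$$
\int e^{q|h_b-c_D|}\,d\lambda\leq\sqrt6\,\sup_y\int\Big(\frac r{|x-y|}\Big)^{1/2}d\lambda(x).
$$
\end{lemma}

\begin{proof}
Let $x_0$ be the centre of $D$. Define $c_D$ by the integral for $h_b$, with $|x-y|$ replaced by $3r$ for $y\in2D$ and by $|x_0-y|$ for $y\notin2D$. For $x\in D$,
$$
q|h_b(x)-c_D|\leq\frac12\log2+\frac12\int_{2D}\log\frac{3r}{|x-y|}\,d\lambda_b(y),
$$
where $\lambda_b$ is $|b|\,dy$ normalized to mass one on $2D$. (If $b=0$ on $2D$, take any probability measure there.) Exponentiate and apply Jensen's inequality.
\end{proof}

Taking $q=\pi/\|b\|_1$ and using H\"older's inequality, we obtain
\begin{equation}\label{cont}
e^{\pm2h_b}\to1\quad\text{in } L^s_{\rm loc}(\R^2)\text{ for every }s<\infty,\quad\text{as }\|b\|_1\to0 .
\end{equation}

\begin{lemma}\label{lem-weight}
Let $3\leq q<\infty$. Then $\omega^{\pm1}\in L^q_{\rm loc}(\R^2)$, and for every box $S=I\times J$ there is $\omega_S>0$ with
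\begin{equation}\label{box}
\av_J\big(\omega(t,\cdot)/\omega_S\big)^{\pm q}\lesssim1,\qquad t\in I .
\end{equation}
Moreover,
\begin{align}
\av_\theta\,\omega(t,\cdot)^{\pm1}&\asymp w(t)^{\pm1},&& t\in\R,\label{mean}\\
\int\omega|\nabla f|^2\,dx&\lesssim\int\omega|\partial_{\bar z}f|^2\,dx,&& f\in C_c^\infty(\R^2).\label{cz}
\end{align}
\end{lemma}

\begin{proof}
Write $B=B_0+b$, where $B_0\in C_c^\infty$ has flux $\alpha$ and $\|b\|_1\leq\pi/(2q)$. Then $\omega\asymp\jb x^{2(n-\alpha)}e^{-2h_b}$. Lemma \ref{lem-jensen} gives $\av_De^{2q|h_b-c_D|}\lesssim1$ for all discs $D$, and hence the local integrability.

The image of a box lies in a disc whose radius is comparable to the length of each arc $\{t\}\times J$, and $\jb x$ varies by a bounded factor on the box. Lemma \ref{lem-jensen} for the normalized length on these arcs gives \eqref{box}. In particular $\av_\theta\omega\cdot\av_\theta\omega^{-1}\lesssim1$. Since $\exp(\av_\theta\log\omega)\asymp w$, Jensen's inequality yields \eqref{mean}.

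Finally, $\jb x^{3(n-\alpha)}$ is an $A_2$ weight because $3|n-\alpha|<2$. H\"older's inequality with exponents $\frac32$ and $3$ now gives $\av_D\omega\cdot\av_D\omega^{-1}\lesssim1$ for all discs, that is, $\omega\in A_2$. Calder\'on--Zygmund operators are bounded on $L^2(\omega)$ for such weights \cite{cf}. For the Beurling transform, which maps $\partial_{\bar z}f$ to $\partial_zf$, this is \eqref{cz}.
\end{proof}

We also need the Sobolev and Trudinger trace inequalities \cite{maz}. If $\varphi$ is smooth with mean zero on a box $S=I\times J$, and if $1<r<2$ and $q=r/(2-r)$, then for all $t\in I$
\begin{equation}\label{trace}
\big(\av_J|\varphi(t,\cdot)|^q\big)^{2/q}\leq C_r|S|\big(\av_S|\nabla\varphi|^r\big)^{2/r},\qquad
\av_J\exp\Big(\frac{c_*|\varphi(t,\cdot)|^2}{\int_S|\nabla\varphi|^2}\Big)\leq C_*,
\end{equation}
with absolute constants $c_*,C_*>0$.

\section{\bf Bounds on $N(H_--V)$ for a fixed field}\label{sec-one}

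Let $\mathcal B=\{|x|<2\}$ and
$$
\fa[f]=\int_{\R^2}\omega|\nabla f|^2\,dx+\int_{\mathcal B}\omega|f|^2\,dx .
$$
For $f\in C_c^\infty(\R^2)$ put $y(t)=\av_\theta f(t,\cdot)$. The Schwarz inequality and \eqref{mean} give $w|y'|^2\lesssim\av_\theta(\omega|\partial_tf|^2)$. Also $|y(0)|^2\lesssim\|f\|^2_{W^{1,1}(\mathcal B)}\lesssim\fa[f]$. Using \eqref{mean} once more, we get
\begin{equation}\label{split}
|y(0)|^2+\int_\R w|y'|^2\,dt+\iint\omega|\nabla(f-y)|^2\,dt\,d\theta\lesssim\fa[f].
\end{equation}

\begin{proposition}\label{prop-scalar}
There is a subspace of $C_c^\infty(\R^2)$, of codimension at most
$$
C(B,p)\|V\|_{1,p}+C(B)\sum_{\eta_i>c(B)}\sqrt{\eta_i},
$$
on which $\int V\omega|f|^2\,dx\leq\fa[f]$. If $h-\bar h$ is bounded, the first term may be replaced by $C(B)\int V\log(e+V/\V)\,dx$.
\end{proposition}

\begin{proof}
We may assume that the stated bound is finite. Put $U=e^{2t}V$. It suffices to impose linear conditions under which both $\iint U\omega|f-y|^2$ and $\iint U\omega|y|^2$ are at most $\fa[f]/4$.

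\emph{Step 1: one box.} Let $F(t)=\|U(t,\cdot)\|_{L^p(0,2\pi)}$ and $M=F+U^pF^{1-p}$, with $M=0$ where $F=0$. Then $\iint M=(2\pi+1)\|V\|_{1,p}$. We claim that if $\varphi$ has mean zero on a box $S$, then
\begin{equation}\label{local}
\int_SU\omega|\varphi|^2\lesssim\Big(\int_SM\Big)\int_S\omega|\nabla\varphi|^2 .
\end{equation}
Normalize $\int_S\omega|\nabla\varphi|^2=1$, put $a=\omega|\varphi|^2$, and take $q=4p'$. By \eqref{trace}, H\"older's inequality and \eqref{box},
$$
(\av_J|\varphi|^q)^{2/q}\lesssim(\av_S\omega^{-q})^{1/q}\lesssim\omega_S^{-1}.
$$
The Schwarz inequality and \eqref{box} then give $\av_Ja^{p'}\lesssim1$ for each $t\in I$. Integrating Young's inequality $Ua\leq U^pF^{1-p}+Fa^{p'}$ over $S$ proves \eqref{local}.

If $h-\bar h$ is bounded, take instead $F=\av_\theta U$ and $M=F+U\log(e+U/F)$, so that $\iint M\leq2\int V\log(e+V/\V)$. Since $\bar h$ is Lipschitz, $\omega$ now varies by a bounded factor on each box. Hence \eqref{trace} gives $\av_Je^{c'a}\lesssim1$ for some $c'=c'(B)>0$, and \eqref{local} follows from $c'Ua\leq U\log(e+U/F)+Fe^{c'a}$.

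\emph{Step 2: the non-radial part.} The function $f-y$ has mean zero on each square $S_j=[2\pi j,2\pi(j+1)]\times[0,2\pi]$. Let $\delta>0$. If $\int_{S_j}M\leq\delta$, we impose no condition on $S_j$. Otherwise each point of $S_j$ is the centre of a square, with sides parallel to the axes, whose intersection $S$ with $S_j$ satisfies $\int_SM=\delta$. These intersections are boxes. By Besicovitch's theorem a subfamily covers $S_j$ with multiplicity bounded by an absolute constant, and so it has $\lesssim\delta^{-1}\int_{S_j}M$ members. We require $f-y$ to have mean zero on each of them.

In total there are $\lesssim\delta^{-1}\iint M$ conditions. Under them \eqref{local} and \eqref{split} give $\iint U\omega|f-y|^2\lesssim\delta\,\fa[f]$, and we fix $\delta$ small enough.

\emph{Step 3: the radial part.} Put $d\nu=(\int_0^{2\pi}U\omega\,d\theta)\,dt$ and $T_i=\tau^{-1}([i,i+1))$. On each half-line $\pm t>0$ we use the variable $s=\Gamma(t)$, for which $|ds|$ is a constant multiple of $dt/w$. Its range is either an interval $(1,s_*)$ with $s_*\leq\infty$, or $(0,1)$. In the second case $y$ vanishes near $s=0$. Each non-empty $T_i$ becomes an interval with endpoints $s_i$ and $2s_i$, except that one of them may be cut short at $s_*$. We have
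\begin{equation}\label{eta}
s_i\,\nu(T_i)\leq\eta_i\leq2s_i\,\nu(T_i).
\end{equation}
Let $e_i=\int_{T_i}(|\partial_sy|^2+s^{-2}|y|^2)\,|ds|$. Hardy's inequality and \eqref{split} give $\sum_ie_i\lesssim\fa[f]$.

Since $\sup_{T_i}|y|^2\lesssim s_ie_i$, we have $\int_{T_i}|y|^2d\nu\lesssim c\,e_i$ whenever $\eta_i\leq c$. If $\eta_i>c$, let $K=\lceil\sqrt{\eta_i/c}\,\rceil$. Cut $T_i$ into at most $2K$ intervals, each of $s$-length at most $s_i/K$ and of $\nu$-measure at most $\nu(T_i)/K$. Require $y$ to vanish at one point of each. Then
$$
\int_{T_i}|y|^2\,d\nu\leq K^{-2}s_i\,\nu(T_i)\,e_i\leq c\,e_i .
$$
Thus at most $4\sum_{\eta_i>c}\sqrt{\eta_i/c}$ conditions ensure $\int|y|^2d\nu\lesssim c\,\fa[f]$. It remains to fix $c$ small enough.
\end{proof}

We now pass from $\fa$ to $Q$. Fix $\chi\in C_c^\infty(\mathcal B)$ equal to $1$ near the closed unit disc. For $v\in C_c^\infty(\R^2)$ put
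$$
f_1=\chi v,\qquad f_2=(1-\chi)z^{-n}v,\qquad E[v]=Q[v]+\int_{\mathcal B}e^{-2h}|v|^2\,dx .
$$
The definition of $\omega$ and \eqref{cz} give
\begin{equation}\label{charts}
e^{-2h}|v|^2\lesssim\omega\,(|f_1|^2+|f_2|^2),\qquad\fa[f_1]+\fa[f_2]\lesssim E[v].
\end{equation}

\begin{lemma}\label{lem-gap}
We have $E\lesssim Q$ on a subspace of $C_c^\infty(\R^2)$ of codimension at most $m_-$.
\end{lemma}

\begin{proof}
Let $\mathscr H$ be the completion of $C_c^\infty(\R^2)$ with respect to $E$. By \eqref{charts} and the inequalities of H\"older and Poincar\'e, $\mathscr H$ maps continuously into $W^{1,3/2}_{\rm loc}(\R^2)$. The map is injective, because $E$ is given on $\mathscr H$ by the same formula, with the distributional derivative. The embedding $W^{1,3/2}(\mathcal B)\subset L^4(\mathcal B)$ is compact and $e^{-2h}\in L^2(\mathcal B)$, so the form $E-Q$ is compact on $\mathscr H$. Hence $E\lesssim Q$ on the orthogonal complement of $\mathscr K=\{v\in\mathscr H:Q[v]=0\}$. We show that $\dim\mathscr K\leq m_-$.

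Each $v\in\mathscr K$ is an entire function $\sum_{j\geq0}c_jz^j$. By \eqref{charts}, $f=z^{-n}v$ satisfies $\int_{|x|>2}\omega|\nabla f|^2<\infty$. From \eqref{mean},
$$
|j-n|^2|c_j|^2e^{2(j-n)t}\leq(\av_\theta|\partial_\theta f|)^2\lesssim w(t)^{-1}\av_\theta(\omega|\partial_\theta f|^2).
$$
Multiply by $w(t)=e^{2(n-\alpha)t+o(t)}$ and integrate over $t>1$. This forces $c_j=0$ for $j>n$.

If $R(+\infty)<\infty$, then \eqref{split} and the Schwarz inequality give $|\av_\theta f_2(t,\cdot)|^2\lesssim\Gamma(t)E[v]$ for $t>1$. This holds first on $C_c^\infty$, and then on $\mathscr H$ by continuity. As $\Gamma(t)\to0$, the term $z^n$ is absent as well.

So $z^j$ can occur in $v$ only if $j<n$, or if $j=n$ and $R(+\infty)=\infty$. These are exactly the exponents counted by $m_-$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Require $v$ to lie in the subspace of Lemma \ref{lem-gap}. Require also that $f_1$ and $f_2$ lie in the subspace which Proposition \ref{prop-scalar} provides for the potential $C'V$. If $C'=C'(B)$ is large, \eqref{charts} gives $\int Ve^{-2h}|v|^2\leq Q[v]$ for all such $v$. Hence $N(H_--V)$ is at most the number of these conditions. This proves (1) and (2).

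For (3), choose $T$ such that $V$ is not a.e.\ zero on $\{|x|<e^T\}$. Let $0\leq j<m_-$, and let $\zeta_j(t)$ be smooth, equal to $1$ for $t\leq T$ and to $0$ for large $t$. By \eqref{mean},
$$
Q[z^j\zeta_j]\lesssim\int_T^\infty e^{2jt-2\bar h(t)}|\zeta_j'|^2\,dt .
$$
The right side can be made arbitrarily small, because $\int_T^\infty e^{2\bar h-2jt}dt=\infty$. On the other hand, $\int_{|x|<e^T}\min\{V,1\}e^{-2h}|v|^2$ is positive definite on the span of the functions $z^j\zeta_j$ and does not depend on the $\zeta_j$. Therefore $N(H_--V)\geq m_-$.

Next, discard $i=-1$ and $i=0$, and the at most two indices with $T_i\neq\emptyset$ and $i-1<\tau(-\infty)$. Fix $\xi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$. For the remaining $i$ with $T_i\neq\emptyset$, put $v_i=\xi(\tau(t)-i)$ if $i<0$ and $v_i=z^n\xi(\tau(t)-i)$ if $i>0$. By \eqref{mean} and \eqref{eta},
$$
Q[v_i]\lesssim\int_{s_i/2}^{4s_i}\frac{ds}{s^2}\lesssim\frac1{s_i},\qquad\int Ve^{-2h}|v_i|^2\,dx\gtrsim\frac{\eta_i}{s_i}.
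$$
The functions $v_i$ belong to $C^1_c$ and may be mollified. Their supports are disjoint when the indices differ by at least $3$. So $3N(H_--V)+4\geq\#\{i:\eta_i>C\}$ for large $C$.
\end{proof}

\section{\bf Upper bound on $N(H_--V)$ uniform in the field}

We work on the Riemann sphere $\widehat\C$. Put $\phi_0=\log\jb z$, so that $\Delta\phi_0=2\jb z^{-4}$. We say that a real function $\phi$ has \emph{degree} $d\in\Z$ if $\phi-d\phi_0$ is smooth on $\widehat\C$. Then $e^{-2\phi}$ is a smooth Hermitian metric on the line bundle $\mathcal O(d)$. The smooth sections of this bundle are the $v\in C^\infty(\C)$ for which $z^{-d}v$ is smooth at infinity.

Call $W$ \emph{admissible} if $\jb z^4W$ is smooth and positive on $\widehat\C$. For such $W$, let $\Box_\phi$ be the operator in $L^2(We^{-2\phi}dx)$ generated by the form
$$
4\int|\partial_{\bar z}v|^2e^{-2\phi}\,dx
$$
on smooth sections. It is the Dolbeault Laplacian for the metric $W|dz|^2$. We fix $W$ and $\beta>0$, and write $Z(\phi)=\tr e^{-\beta\Box_\phi}$.

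The first inequality below adapts to traces the test function argument for paramagnetism which goes back to Lieb, see \cite{as}. We need the second one.

\begin{lemma}\label{lem-twist}
Let $P_0,\dots,P_L$ be a basis of the polynomials in $z$ of degree at most $L$, and let $\sigma=\frac12\log\sum_j|P_j|^2$. Then $\sigma$ is subharmonic and has degree $L$, and for every $\phi$ of integer degree
$$
Z(\phi)\leq Z(\phi+\sigma)\leq L+Z(\phi).
$$
\end{lemma}

\begin{proof}
The $P_j$ are holomorphic, have no common zero, and one of them has degree $L$. This gives the claims on $\sigma$.

Let $(v_i)$ be an orthonormal eigenbasis of $\Box_\phi$ with eigenvalues $\lambda_i$. Multiplication by $P_j$ commutes with $\partial_{\bar z}$, and $\sum_j|P_j|^2e^{-2\sigma}=1$. Hence, in $L^2(We^{-2\phi-2\sigma}dx)$,
$$
\sum_j\|P_jv_i\|^2=1,\qquad\sum_j\langle P_jv_i,\Box_{\phi+\sigma}P_jv_i\rangle=\lambda_i .
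$$
Jensen's inequality gives $e^{-\beta\lambda_i}\leq\sum_j\langle P_jv_i,e^{-\beta\Box_{\phi+\sigma}}P_jv_i\rangle$. As a map between the two Hilbert spaces, $P_j$ has adjoint $\overline{P_j}e^{-2\sigma}$, so $\sum_jP_jP_j^*=1$. Summing over $i$ we find
$$
Z(\phi)\leq\sum_j\tr\big(P_j^*e^{-\beta\Box_{\phi+\sigma}}P_j\big)=Z(\phi+\sigma).
$$

For the second inequality let $d$ be the degree of $\phi$, and put $\phi^*=-\phi+\frac12\log W$. This function has degree $-d-2$. We have $\Box_\phi=\mathcal D^*\mathcal D$, where $\mathcal D=2\partial_{\bar z}$ maps into $L^2(e^{-2\phi}dx)$ and
$$
\mathcal D^*u=-2W^{-1}e^{2\phi}\partial_z(e^{-2\phi}u).
$$
The antiunitary map $u\mapsto e^{-2\phi}\bar u$ sends smooth $\mathcal O(d)$-valued $(0,1)$-forms $u\,d\bar z$ onto smooth sections of $\mathcal O(-d-2)$, and it transforms $\mathcal D\mathcal D^*$ into $\Box_{\phi^*}$. Thus $\Box_\phi$ and $\Box_{\phi^*}$ have the same non-zero eigenvalues, with multiplicities. Their kernels consist of polynomials and have dimensions $(d+1)_+$ and $(-d-1)_+$. This is the index formula
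$$
Z(\phi)-Z(\phi^*)=d+1 .
$$
Apply it to $\phi+\sigma$ and to $\phi$, and apply the first inequality to $\phi^*-\sigma$:
\[
Z(\phi+\sigma)=d+L+1+Z(\phi^*-\sigma)\leq d+L+1+Z(\phi^*)=L+Z(\phi).\qedhere
\]
\end{proof}

For $1<r<\infty$ we have $\pi\nn W_r^r=\iint(e^{2t}W)^r(2\cosh t)^{2r-2}\,dt\,d\theta$. H\"older's inequality in $t$ therefore gives, for any $W\geq0$,
\begin{equation}\label{norms}
\|W\|_{1,r}+\int W\,(1+|\log|x||)\,dx\leq C_r\nn W_r .
\end{equation}

\begin{lemma}\label{lem-neg}
Let $1<r<\infty$ and $b>0$. If $\phi$ has integer degree and $-\Delta\phi\geq b\jb z^{-4}$, then $Z(\phi)\leq C(b,r)\,\beta^{-1}\nn W_r$.
\end{lemma}

\begin{proof}
The Bochner--Kodaira formula reads $\Box_\phi=\nabla^*\nabla-W^{-1}\Delta\phi$, where $\nabla$ is the Chern connection. The diamagnetic inequality for heat kernels \cite{hsu} thus gives $Z(\phi)\leq\tr e^{-\beta T}$. Here $T$ is the scalar operator in $L^2(W\,dx)$ with form $\int(|\nabla u|^2+b\jb z^{-4}|u|^2)\,dx$ on $H^1(\widehat\C)$.

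The space $C_c^\infty(\C)$ is dense in $H^1(\widehat\C)$. So Proposition \ref{prop-scalar} for $B=0$, together with \eqref{weak} and \eqref{norms}, shows that $T$ has at most $C(b,r)\lambda\nn W_r$ eigenvalues below $\lambda$, for every $\lambda>0$. Integrate this bound against $\beta e^{-\beta\lambda}d\lambda$.
\end{proof}

We shall use the following one-variable case of the extension theorem of \cite{ot}.

\begin{theorem}[\bf Ohsawa--Takegoshi]\label{thm-ot}
There is an absolute constant $C$ such that, for every smooth subharmonic function $u$ on $\C$, some entire function $F$ satisfies $F(0)=1$ and $\int|F|^2e^{-u}\jb z^{-4}dx\leq Ce^{-u(0)}$.
\end{theorem}

\begin{lemma}\label{lem-berg}
Let $\Lambda>0$, and let $\psi$ have degree $L$ with $\psi-\Lambda\phi_0$ subharmonic. Let $P_0,\dots,P_L$ be an orthonormal basis of the polynomials of degree at most $L$ in $L^2(e^{-2\psi}d\mu)$. Then $\varrho=e^{-2\psi}\sum_j|P_j|^2$ satisfies
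$$
\int\varrho\,d\mu=L+1,\qquad\varrho\geq c_0(1+\Lambda),
$$
where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
The identity is clear. The number $\varrho(z)$ is the maximum of $|F(z)|^2e^{-2\psi(z)}$ over normalized polynomials $F$ of degree at most $L$. Rotations of the sphere preserve $\mu$ and lift to isometries of $\mathcal O(L)$ with the metric $e^{-2L\phi_0}$. They also preserve the hypothesis, which reads $\Delta(\psi-L\phi_0)\geq(\Lambda-L)\Delta\phi_0$. It is therefore enough to estimate $\varrho(0)$.

Let $K=1+\Lambda/2$ and $u=2(\psi-\Lambda\phi_0)$. By Bernoulli's inequality, $\jb z^{-2\Lambda-4}\leq(1+K|z|^2)^{-2}$. After a dilation, Theorem \ref{thm-ot} gives an entire $F$ with $F(0)=1$ and
$$
\pi\int|F|^2e^{-2\psi}d\mu\leq\int\frac{|F|^2e^{-u}}{(1+K|z|^2)^2}\,dx\leq\frac CK\,e^{-2\psi(0)} .
$$
Finiteness of the left side forces $F$ to be a polynomial of degree at most $L$. Hence $\varrho(0)\geq\pi K/C$.
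\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}(1)]
Since $\nn V_p$ increases with $p$, we may assume $p<\infty$. Put $\kappa=(p'+k)/2$, and define $r>1$ by $1/r=1/p+1/\kappa$. Fix $\eps=\eps(k,p)>0$ so small that
\begin{equation}\label{epsilon}
\delta:=e^\eps(1+\eps)-1\leq\tfrac14,\qquad e^\eps(\kappa+\eps)\leq(1-2\delta)k .
\end{equation}
Constants denoted by $C$ will depend only on $k$ and $p$. Let $X\subset C_c^\infty(\R^2)$ have finite dimension $N\geq1$, with
\begin{equation}\label{neg}
Q[v]<\int Ve^{-2h}|v|^2\,dx,\qquad v\in X\setminus\{0\}.
\end{equation}

\emph{Step 1: smoothing.} The unit sphere of $X$ is compact, so \eqref{neg} persists when $V$ is truncated at a large height. By \eqref{cont} it then persists under small $L^1$-perturbations of $B$. We may thus assume that $V$ is bounded and that $h=h_1-h_2$, where $h_1$ and $h_2$ are the potentials of non-negative $C_c^\infty$ fields with fluxes $\alpha_+$ and $\alpha_-$. The functions $h_1-\alpha_+\phi_0$ and $h_2-\alpha_-\phi_0$ are smooth on $\widehat\C$.

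\emph{Step 2: change of the field.} Choose $\Lambda$ such that
$$
\eps(1+\alpha_+)\leq\Lambda<\eps(1+\alpha_+)+1,\qquad L:=\kappa\alpha_++\Lambda\in\Z .
$$
Apply Lemma \ref{lem-berg} to $\psi=\kappa h_1+\Lambda\phi_0$. Set
$$
\sigma=\frac12\log\sum_j|P_j|^2,\qquad G=\Big(\frac\varrho{c_0(1+\Lambda)}\Big)^{1/\kappa}.
$$
Then $G\geq1$ and $\int G^\kappa d\mu\leq(1+\kappa/\eps)/c_0$. By H\"older's inequality,
\begin{equation}\label{holder}
\nn{VG}_r\leq C\nn V_p .
\end{equation}

Take a disc centred at $0$ which contains the supports of all $v\in X$. Let $h_3$ be the potential of a non-negative radial $C_c^\infty$ field supported outside this disc, normalized to vanish on the disc. Define
$$
\phi=h+\tfrac12\log G-\sigma-h_3=-\Big(1-\frac1\kappa\Big)\sigma-\frac\Lambda\kappa\,\phi_0-h_2-h_3+\text{const}.
$$
Note that $h_1$ has cancelled. We choose the flux of $h_3$ so that $\phi$ has integer degree. Since $\kappa>1$ and $\sigma,h_2,h_3$ are subharmonic,
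$$
-\Delta\phi\geq\frac{2\eps}\kappa\,\jb z^{-4}.
$$

\emph{Step 3: counting.} On the disc we have $e^{-2(\phi+\sigma)}=e^{-2h}/G\leq e^{-2h}$. So \eqref{neg} implies
$$
4\int|\partial_{\bar z}v|^2e^{-2(\phi+\sigma)}\,dx<\int VG\,|v|^2e^{-2(\phi+\sigma)}\,dx,\qquad v\in X\setminus\{0\}.
$$
By density and \eqref{holder}, this remains true with $VG$ replaced by an admissible $W$ with $\nn W_r\leq C\nn V_p$. For this $W$, the operator $\Box_{\phi+\sigma}$ has at least $N$ eigenvalues below $1$. We take $\beta=\eps$ and use Lemmas \ref{lem-twist} and \ref{lem-neg} and then \eqref{epsilon}:
$$
N\leq e^\eps Z(\phi+\sigma)\leq e^\eps\big(L+Z(\phi)\big)\leq1+\delta+(1-2\delta)k\alpha_++C\nn V_p .
$$
If $k\alpha_+\geq\frac12$ or $C\nn V_p\geq\frac14$, the right side is at most $1+k\alpha_++2C\nn V_p$. Otherwise it is less than $2$, and $N=1$. In both cases the assertion follows.
\end{proof}

\section{\bf Sharpness of the flux coefficient}\label{sec-sharp}

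The example below is a spectral version of the use of fractional point masses in the counterexample of Forn\ae ss and Sibony \cite{fs} to weighted $L^q$-estimates for $\bar\partial$ with $q>2$.

\begin{proof}[\bf Proof of Theorem \ref{thm2}(2)]
Choose $a>1/p'$ with $ka<1$. Fix distinct points $x_1,\dots,x_J$, and a radial function $0\leq b\in C_c^\infty(\{|x|<1\})$ with $\int b=2\pi a$. For small $\eps>0$ put
$$
B_\eps(x)=\sum_{j=1}^J\eps^{-2}\,b\Big(\frac{x-x_j}\eps\Big),\qquad
V_\eps=\eps^{2a-2}|\log\eps|\sum_{j=1}^J\mathbf 1_{\{|x-x_j|<\eps\}} .
$$
Then $\|B_\eps\|_1=2\pi aJ$, and $\nn{V_\eps}_p=\mathcal O(\eps^{2(a-1/p')}|\log\eps|)\to0$ as $\eps\to0$.

By Newton's theorem, $h_{B_\eps}$ stays bounded as $\eps\to0$ on compact sets which avoid the points $x_j$. On each disc $|x-x_j|<\eps$ it equals $a\log\eps+\mathcal O(1)$. Take $v_1,\dots,v_J\in C_c^\infty$, independent of $\eps$, with disjoint supports and with $v_j=1$ near $x_j$. Then
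$$
Q[v_j]=\mathcal O(1),\qquad\int V_\eps\, e^{-2h_{B_\eps}}|v_j|^2\,dx\to\infty .
$$
Hence $N(\PP-V_\eps)\geq J$ for small $\eps$. The inequality in question would give $J\leq C+kaJ$ for every $J$, which contradicts $ka<1$.
\end{proof}

For $p<\infty$ one may take $1/p'<a<1$ in this construction, and $J$ so large that $J>\max\{1+[aJ],2\}$. By \eqref{norms}, both functionals of $V_\eps$ in \eqref{bk} tend to zero. So the constants in \eqref{bk} are necessarily unbounded along the family $B_\eps$, although $\alpha$ and $\|B_\eps\|_1$ are fixed.

\end{document}
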